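\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Rg}{R^{\mathsf g}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[On the Backelin--Roos property]{On the Backelin--Roos property of absolutely Koszul algebras}
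\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Koszul algebra is absolutely Koszul if all of its finitely generated graded modules have finite linearity defect. Herzog and Iyengar proved that this holds when the algebra has the Backelin--Roos property, that is, when it receives a Golod surjection from a complete intersection. The converse was left open by Conca, Iyengar, Nguyen and R\"omer. We show that it fails over every field, even for Gorenstein algebras, and in every Krull dimension. The proof uses a mapping cone argument of Nguyen and Vu to reduce to modules of finite length. It also shows that the absolutely Koszul property of a local ring depends only on its associated graded ring, and that it passes to polynomial extensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}
Let $(R,\mm)$ be a commutative noetherian local ring or a standard graded algebra, with residue field $k$. Minimal free resolutions over $R$ are usually infinite, and one looks for rings over which they are nevertheless governed by finitely many data. The linearity defect $\lind_R M$ of Herzog and Iyengar \cite{HIy} gives one way to make this precise (see Section \ref{sect_ld}). A Koszul ring is called {\em absolutely Koszul} if every finitely generated module over it has finite linearity defect \cite{IyR}. Over such a ring all Poincar\'e series are rational, with a common denominator \cite[Proposition 1.8]{HIy}. By examples of Roos \cite{Ro}, not every Koszul algebra is absolutely Koszul.

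The main source of absolutely Koszul rings is \cite[Theorem 5.9]{HIy}: a Koszul ring is absolutely Koszul if it has the {\em Backelin--Roos property}, which means that its completion receives a surjective Golod homomorphism from a complete intersection. The name refers to \cite{BR}. Such homomorphisms have been constructed for various short local rings \cite{AIS}, \cite{HeS}, for certain Veronese subrings and monomial algebras \cite{CINR}, and for quadratic algebras with $\dim_k R_2\le 3$ \cite{AS}. In their study of the two properties, Conca, Iyengar, Nguyen and R\"omer \cite{CINR} left open whether every absolutely Koszul algebra has the Backelin--Roos property. To our knowledge, this has not been decided since.

We give a negative answer. Denote by $\pi(R)$ the homotopy Lie algebra of $R$. The Backelin--Roos property forces the Lie algebra $\pi^{\ge 3}(R)$ to be free. Freeness of $\pi^{\ge n}(R)$ for larger $n$ gives weaker conditions, which define the generalized Golod rings of Avramov \cite{Avr3}. Our main result shows that no fixed $n$ works for all absolutely Koszul algebras.

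\begin{thm}
\label{thm_main}
Let $k$ be a field, and let $n\ge 3$ and $\delta\ge 0$ be integers. There is a Gorenstein standard graded $k$-algebra $G$ of Krull dimension $\delta$ such that:
\begin{enumerate}[\quad\rm(i)]
\item $G$ and its localization at the graded maximal ideal are absolutely Koszul;
\item $\pi^{\ge n}(G)$ is not free, and $G$ does not have the Backelin--Roos property.
\end{enumerate}
\end{thm}

For $n=3$ and $\delta=0$, our algebra has Hilbert series $1+15t+15t^2+t^3$. Without the Gorenstein condition we get one with Hilbert series $1+8t+7t^2$; its equations are in Example \ref{ex_small}.

The second part of Theorem \ref{thm_main} comes from an explicit relation in the homotopy Lie algebra. For the first part we need a way to prove that an algebra is absolutely Koszul without using a complete intersection. The next result allows a noncommutative algebra instead, and a map that need not be surjective.

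\begin{thm}
\label{thm_criterion}
Let $\Lambda$ be a Koszul $k$-algebra, not necessarily commutative, whose Koszul dual is left noetherian. Let $R$ be a finitely generated commutative $\mathbb N$-graded algebra with $R_0=k$. Assume that there is a graded homomorphism $\Lambda\to R$ such that
\[
\Tor^\Lambda_i(k,R)_j=0\quad\text{for all $j>i+1$}.
\]
Then $R$ is standard graded and absolutely Koszul.
\end{thm}

Theorem \ref{thm_criterion} is deduced from the following characterization.

\begin{thm}
\label{thm_coherent}
Let $R$ be a Koszul local ring or a commutative Koszul algebra. The following statements are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $R$ is absolutely Koszul;
\item $\lind_R M<\infty$ for every $R$-module $M$ of finite length;
\item the graded algebra $\Ext_R(k,k)$ is left coherent;
\item $\gr_\mm R$ is absolutely Koszul.
\end{enumerate}
\end{thm}

The proof has a parallel in the work of Nguyen and Vu \cite{NV}, who showed that $\lind_R I^n$ is eventually constant when $R$ is regular. By \c{S}ega's theorem \cite{Se}, the obstructions to linearity are indexed by the powers $\mm^q$. Nguyen and Vu collect the obstructions for all the ideals $I^n$, with $q$ fixed, in finitely generated modules over the Rees algebra, and then use the Artin--Rees lemma to discard all but finitely many $q$. We treat the syzygies of a single module in two similar steps, with $\Ext_R(k,k)$ in place of the Rees algebra. The bound on $q$ must now hold in all homological degrees, and we obtain it from the Koszul homology of $\gr_\mm R$. The passage from (ii) to (i) is the mapping cone argument of \cite[Section 3.2]{NV}.

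For graded algebras of finite length, the link between linearity defect and finiteness properties of the Koszul dual is known; see \cite{MZ}, \cite{Y}, and the recent accounts \cite{Bou}, \cite{Gel}. The deduction of Theorem \ref{thm_criterion} from Theorem \ref{thm_coherent} uses arguments of Positselski \cite{Po} and Piontkovski \cite{Pi}.

At the end of Section \ref{sect_main}, we show that freeness of $\pi^{\ge 3}$ is equivalent to the Backelin--Roos property for Cohen--Macaulay Koszul algebras over an infinite field. We also verify the conjecture of \cite{CINR} on the Veronese subrings having that property. Our general references are \cite{Avr4} for infinite resolutions and \cite{PP} for Koszul duality.

\section{Linearity defect}
\label{sect_ld}
Throughout, $(R,\mm,k)$ is a commutative noetherian local ring or a standard graded $k$-algebra. All $R$-modules are finitely generated, and graded in the second case. We write $\Rg=\gr_\mm R$, and $(-)^*$ for the graded $k$-dual.

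Let $F$ be the minimal free resolution of an $R$-module $M$. Its differential maps $\mm^qF_i$ into $\mm^{q+1}F_{i-1}$. Hence it induces a complex $\linp^R F$ of graded free $\Rg$-modules, with $(\linp^R F)_i=(\gr_\mm F_i)(-i)$. The {\em linearity defect} of $M\ne0$ is
\[
\lind_R M=\sup\{i: H_i(\linp^R F)\neq 0\},
\]
and $\lind_R 0=0$. The ring $R$ is {\em Koszul} if $\lind_R k=0$. We call it {\em absolutely Koszul} if it is Koszul and $\lind_R M<\infty$ for every $M$.

A surjection $Q\to R$ of local rings is {\em Golod} if the Poincar\'e series satisfy
\begin{equation}
\label{eq_Golod}
P^R_k(t)=\frac{P^Q_k(t)}{1-t(P^Q_R(t)-1)}.
\end{equation}
Our definition of the Backelin--Roos property allows any Golod surjection from a local complete intersection onto $\widehat R$. A graded Golod surjection gives one by completion, so Theorem \ref{thm_main} excludes these as well.

Let $\Lambda$ be a Koszul algebra, possibly noncommutative, and let $x_1,\ldots,x_e$ be a basis of $\Lambda_1$. The Koszul dual $\Lambda^!$ is generated by the dual basis $\xi_1,\ldots,\xi_e$, subject to the relations
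\begin{equation}
\label{eq_dual}
\sum_{a,b}\varphi(x_ax_b)\,\xi_a\xi_b=0\qquad(\varphi\in\Lambda_2^*).
\end{equation}
For an $\mathbb N$-graded left $\Lambda$-module $V$ with finite dimensional components, define a complex $\Kc_\Lambda(V)$ by
\[
\Kc_\Lambda(V)_q=\Lambda^!\otimes_k V_q^*,\qquad
\partial(u\otimes\varphi)=\sum_a u\xi_a\otimes\varphi x_a,
\]
where $(\varphi x_a)(v)=\varphi(x_av)$. The Koszul complex $\Kc_\Lambda(\Lambda)$ is a free resolution of the left $\Lambda^!$-module $k$, and its graded dual is a free resolution of the right $\Lambda$-module $k$; see \cite[Chapter 2, Section 3]{PP}. Tensoring the latter with $V$ gives
\begin{equation}
\label{eq_strands}
H_q(\Kc_\Lambda(V))\cong\bigoplus_{i\ge0}\left(\Tor^\Lambda_i(k,V)_{i+q}\right)^*.
\end{equation}

Denote $E=\Ext_R(k,k)$ and $\Ec(M)=\Ext_R(M,k)$. Composition makes $\Ec(M)$ a left $E$-module, graded by cohomological degree. The next formula is known in the graded case (see \cite{Y}). We include a proof that covers local rings.

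\begin{lem}
\label{lem_duality}
If $R$ is Koszul, then $E\cong(\Rg)^!$, and for every $R$-module $M$ with minimal free resolution $F$ there are isomorphisms
\[
\left(H_i(\linp^R F)_{i+q}\right)^*\cong\Tor^E_q(k,\Ec(M))_{i+q}.
\]
\end{lem}
\begin{proof}
For $M=k$, the complex $\linp^R F$ is a linear resolution of $k$, so $\Rg$ is a Koszul algebra. Let $x_1,\ldots,x_e$ generate $\mm$ minimally, and let $\xi_1,\ldots,\xi_e$ be the dual basis of $E^1=(\mm/\mm^2)^*$.

For any $M$, write the differential of $F$ as $\sum_a x_a\partial_a$. Multiplication by $\xi_a$ on $\Ec(M)=\Hom_R(F,k)$ is the connecting map of the sequence
\[
0\to k\to R/\left(\mm^2+(x_b:b\ne a)\right)\to k\to0.
\]
Hence it equals $\Hom_R(\partial_a,k)$, up to a sign depending only on the degree. The graded dual of $\linp^R F$ is therefore isomorphic to $(\Rg)^*\otimes_k\Ec(M)$, with differential $\varphi\otimes u\mapsto\sum_a\varphi x_a\otimes\xi_au$.

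For $M=k$, the vanishing of the square of this differential shows that the $\xi_a$ satisfy \eqref{eq_dual}. So there is a homomorphism $(\Rg)^!\to E$. By the Koszul resolution of the right $(\Rg)^!$-module $k$, the complex above computes $\Tor^{(\Rg)^!}(k,\Ec(M))$. For $M=k$ its homology is $k$. Thus $E$ is a free $(\Rg)^!$-module with basis $1$, and both assertions follow.
\end{proof}

The algebra $E$ is {\em left coherent} if its finitely generated homogeneous left ideals are finitely presented. Equivalently, $\Tor^E_2(k,Z)$ is finite dimensional for every finitely presented graded left module $Z$. In that case such modules are closed under kernels, cokernels and extensions, and every $\Tor^E_q(k,Z)$ is finite dimensional.

\section{Absolutely Koszul algebras without the Backelin--Roos property}
\label{sect_main}
Both parts of Theorem \ref{thm_main} concern the following algebras.

\begin{defn}
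\label{defn_rings}
Fix $s\ge1$, put $d=2s+1$, and define $c_0,\ldots,c_{d-1}\in k$ by
\[
\sum_{i=0}^{d-1}c_it^i=(1-t^2)^s.
\]
Let $D=k[w,x,y]/(w^2,x^2,xy,y^2)$. Let $V=V_1\oplus V_2$ be the graded $D$-module in which $V_1$ has basis $a_0,\ldots,a_{d-1},b_1,\ldots,b_{d-1}$, and $V_2$ has basis $p_1,\ldots,p_{d-1},q_1,\ldots,q_d$. With $p_0=p_d=0$, the action is
\begin{align*}
wa_i&=p_i,& xa_i&=-p_{i+1},& ya_i&=-c_iq_{i+1}&&(0\le i\le d-1),\\
wb_i&=q_i,& xb_i&=-q_{i+1},& yb_i&=0&&(1\le i\le d-1).
\end{align*}
This is a module structure because $V_3=0$. Form the trivial extensions
\[
R=D\ltimes V,\qquad G=R\ltimes R^*(-3).
\]
\end{defn}

The Hilbert series of $R$ and $G$ are
\[
1+(2d+2)t+(2d+1)t^2\qquad\text{and}\qquad 1+(4d+3)t+(4d+3)t^2+t^3.
\]
The algebra $G$ is Gorenstein, being the trivial extension of an artinian algebra by its canonical module.

The module $V$ comes from Higman's linearization trick \cite{Hig}, applied to the noncommutative polynomial
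\begin{equation}
\label{eq_f}
f(X,Y)=\sum_{i=0}^{d-1}c_iX^{d-1-i}YX^i.
\end{equation}
The first part of the theorem uses that $f$ does not vanish in a general quantum plane. The second uses that $f$ is an iterated graded commutator.

\subsection{The first part of Theorem \ref{thm_main}}
We begin by deducing this part from Theorems \ref{thm_criterion} and \ref{thm_coherent}, which are proved afterwards. The latter has the following consequence.

\begin{cor}
\label{cor_ascent}
Let $R$ be any standard graded $k$-algebra.
\begin{enumerate}[\quad\rm(i)]
\item If $R$ is absolutely Koszul, then so are $R[t]$ and $R_\mm$.
\item If $R\otimes_kk'$ is absolutely Koszul for some field extension $k'$ of $k$, then so is $R$.
\end{enumerate}
\end{cor}
\begin{proof}
All the rings involved are Koszul, so Theorem \ref{thm_coherent} applies to them.

(i) The associated graded ring of $R_\mm$ is $R$. The Koszul dual $E'$ of $R[t]$ is the graded tensor product of $E$ with an exterior algebra on one generator, so it is a free left $E$-module of rank two. The kernel of a map of finite graded free $E'$-modules is then finitely generated over $E$, and hence over $E'$.

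(ii) The functor $\Tor_2^E(k,-)$ commutes with field extension, so coherence descends from $E\otimes_kk'$ to $E$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm_main}]
We prove that the algebras $R$ and $G$ of Definition \ref{defn_rings} are standard graded and absolutely Koszul. By Corollary \ref{cor_ascent}(i), the algebra $G[t_1,\ldots,t_\delta]$ then has property (i) of the theorem. By Corollary \ref{cor_ascent}(ii), we may assume that $k$ contains an element $\alpha\ne0,1,-1$.

Consider the skew polynomial ring
\[
N=N_\alpha=k\langle W,X,Y\rangle/(WX+XW,\ WY+YW,\ YX-\alpha XY).
\]
It is a noetherian domain and a Koszul algebra, and $N=\Lambda^!$ for
\[
\Lambda=k\langle w,x,y\rangle/(w^2,\ x^2,\ y^2,\ wx-xw,\ wy-yw,\ xy+\alpha yx).
\]
Since $xy=0$ in $D$, there are homomorphisms $\Lambda\to D\to R\to G$. As $D$-modules,
\[
R=D\oplus V,\qquad G=D\oplus V\oplus V^*(-3)\oplus D^*(-3).
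\]
By Theorem \ref{thm_criterion} and \eqref{eq_strands}, it suffices to show that $H_q(\Kc_\Lambda(-))$ vanishes for $q\ge2$ on each of the four summands.

\smallskip
{\em The summand $D$.} We need the differential in degree $2$ to be injective. It sends $g\otimes(wx)^*+h\otimes(wy)^*$ to
\[
(gX+hY)\otimes w^*+gW\otimes x^*+hW\otimes y^*,
\]
so it is injective because $N$ is a domain.

\smallskip
{\em The summand $V$.} The complex lies in degrees $2$ and $1$. Its differential is right multiplication of row vectors by a square matrix $\Phi$ of size $2d-1$, whose entries are linear forms in $W,X,Y$ not depending on $\alpha$. We claim that $\Phi$ is invertible over the skew field of fractions of $N$.

Let $\sum g_i\otimes p_i^*+\sum h_i\otimes q_i^*$ be in the kernel, with coefficients in that skew field, and put $g_0=g_d=0$. The coefficients of $b_i^*$ and $a_i^*$ in its image give
\begin{align*}
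h_iW&=h_{i+1}X&&(1\le i\le d-1),\\
g_iW&=g_{i+1}X+c_ih_{i+1}Y&&(0\le i\le d-1).
\end{align*}
Set $X'=XW^{-1}$ and $Y'=YW^{-1}$, so that $Y'X'=\alpha X'Y'$. The first equations yield $h_{i+1}=h_d(X')^{d-1-i}$. The second then yield
\[
0=g_0=\sum_{i=0}^{d-1}c_ih_{i+1}Y'(X')^i=h_d\,f(X',Y')=(1-\alpha^2)^s\,h_d\,(X')^{d-1}Y'.
\]
Hence $h_d=0$. By descending induction all $h_i$ and $g_i$ vanish, which proves the claim.

\smallskip
{\em The summand $V^*(-3)$.} The complex again lies in degrees $2$ and $1$, and the differential is right multiplication by the transpose of $\Phi$. This is the same as left multiplication of column vectors by $\Phi$ over the opposite ring $N^{\mathrm{op}}=N_{\alpha^{-1}}$. The previous claim, applied to $\alpha^{-1}$, shows that this map is injective.

\smallskip
{\em The summand $D^*(-3)$.} The complex is $0\to N\to N^3\to N^2\to0$, in degrees $3,2,1$, with maps
\[
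u\mapsto(uW,uX,uY),\qquad(g,g',g'')\mapsto(gX+g'W,\ gY+g''W).
\]
The first map is injective. Let $(g,g',g'')$ be in the kernel of the second. The ideal $NW$ is two-sided, and $N/NW$ is a domain in which $X\ne0$. So $gX\in NW$ implies $g=uW$ for some $u\in N$. Then $(g'-uX)W=(g''-uY)W=0$, and $(g,g',g'')$ is the image of $u$. This completes the verification.
\end{proof}

Next we reduce Theorem \ref{thm_criterion} to Theorem \ref{thm_coherent}. In the rest of this subsection, $R$ is again a general ring.

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Following \cite{Po}, we first show by induction on $n$ that $\Tor^R_n(k,k)$ lives in degrees $\le n$. This is clear for $n=0$. For $n>0$, consider the exact triangle of complexes of graded $R$-modules
\[
C\longrightarrow k\lot_\Lambda R\longrightarrow k\longrightarrow C[1].
\]
We have $H_q(C)=0$ for $q<0$. By hypothesis, for $q\ge0$ the module $H_q(C)$ has a finite filtration with quotients $k(-j)$, where $j\le q+1$. There is an exact sequence
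\[
\Tor^\Lambda_n(k,k)\longrightarrow\Tor^R_n(k,k)\longrightarrow H_{n-1}(C\lot_Rk).
\]
The left term lives in degree $n$. The right term is filtered by subquotients of the modules $\Tor^R_p(H_q(C),k)$ with $p+q=n-1$. By induction these live in degrees $\le p+q+1=n$. Hence $R$ is standard graded and Koszul.

Put $N=\Lambda^!$. The map $\Lambda\to R$ induces a homomorphism $E=R^!\to N$, and $N\otimes_E\Kc_R(R)=\Kc_\Lambda(R)$. By \eqref{eq_strands} and the hypothesis,
\[
\Tor^E_q(N,k)=0\quad\text{for $q\ge2$}.
\]
So the minimal graded free resolution of the right $E$-module $N$ has length at most $1$.

We conclude as in \cite{Pi}. Let $Z$ be a finitely presented graded left $E$-module. For $q\le1$, the left $N$-module $\Tor^E_q(N,Z)$ is a subquotient of a finite free module, so it is finitely generated. For $q\ge2$ it is zero. As $N$ is left noetherian, every term of the spectral sequence
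\[
\Tor^N_p\left(k,\Tor^E_q(N,Z)\right)\Longrightarrow\Tor^E_{p+q}(k,Z)
\]
is finite dimensional. Thus $E$ is left coherent, and Theorem \ref{thm_coherent} finishes the proof.
\end{proof}

Two lemmas are needed for Theorem \ref{thm_coherent}. The first says that only finitely many of the indices $q$ in Lemma \ref{lem_duality} matter. It plays the role of the Artin--Rees numbers in \cite{NV}.

\begin{lem}
\label{lem_finiteq}
Let $R$ be Koszul. There is an integer $\rho$, depending only on $R$, with the following property: if $\Tor^E_q(k,\Ec(M))$ is finite dimensional for all $q\le\rho$, then $\lind_RM<\infty$.
\end{lem}
\begin{proof}
Let $K$ be the usual Koszul complex of $\Rg$ on a basis $x_1,\ldots,x_e$ of its linear forms. Since $H(K)$ has finite length, we can choose $\rho$ with $H_a(K)_{a+q}=0$ for all $a$ and all $q>\rho$.

Put $L=\linp^RF$, where $F$ is the minimal free resolution of $M$. By the hypothesis and Lemma \ref{lem_duality}, there is an integer $b$ such that $H_i(L)_{i+q}=0$ whenever $i>b$ and $q\le\rho$. We examine $H_n(K\otimes_{\Rg}L)_{n+q}$ through the two spectral sequences of the double complex.

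In the first, this space is filtered by subquotients of direct sums of the spaces $H_a(K)_{a+q}$. So it vanishes for $q>\rho$. In the second, it is filtered by subquotients of direct sums of the spaces $H_i(L)_{i+q}$ with $n-e\le i\le n$. So it vanishes for $q\le\rho$ and $n>b+e$. Therefore $H_n(K\otimes_{\Rg}L)=0$ for $n>b+e$.

For any linear form $x$, the module $H_n(L)/xH_n(L)$ embeds in $H_n(K(x)\otimes_{\Rg}L)$. Applying this and Nakayama's lemma $e$ times, we get $H_n(L)=0$ for $n>b+e$.
\end{proof}

The second lemma is contained in \cite[Section 3.2]{NV}; compare the use of Koszul complexes in \cite{IyR}. We recall the argument.

\begin{lem}[Nguyen--Vu]
\label{lem_NV}
For every $R$-module $M$, there is an $n\ge1$ such that
\[
\lind_RM\le\lind_R(M/\mm^nM).
\]
\end{lem}
\begin{proof}
By \cite[Corollary A.4]{Avr1}, for each module $P$ there is an $a\ge1$ such that $\Tor^R_i(k,\mm^aP)\to\Tor^R_i(k,P)$ is zero for all $i$. Apply this to $M$, and then to $\mm^aM$. We obtain inclusions $\mm^nM\subseteq\mm^aM\subseteq M$ which both induce zero on $\Tor^R(k,-)$.

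Lift the two inclusions to minimal free resolutions and compose them. This gives a lifting $F'\to F$ of $\mm^nM\to M$ with image in $\mm^2F$. Its mapping cone is a minimal free resolution of $M/\mm^nM$, whose linear part has $\linp^RF$ as a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coherent}]
(iii) $\Rightarrow$ (ii). We show by induction on the length of $M$ that $\Ec(M)$ is finitely presented. An exact sequence $0\to M'\to M\to k\to0$, with $k$ shifted in the graded case, yields an exact sequence of graded $E$-modules
\[
\Ec(M')(-1)\longrightarrow E\longrightarrow\Ec(M)\longrightarrow\Ec(M')\longrightarrow E(1).
\]
Coherence gives the induction step. Hence all $\Tor^E_q(k,\Ec(M))$ are finite dimensional, and Lemma \ref{lem_finiteq} applies.

(ii) $\Rightarrow$ (i). This follows from Lemma \ref{lem_NV}.

(i) $\Rightarrow$ (iii). By Lemma \ref{lem_duality} with $q=0$, the $E$-module $\Ec(M)$ is finitely generated for every module $M$. The same holds for every complex $C$ with finitely generated total homology. Indeed, let $F$ be the minimal free resolution of $C$. For large $j$, the quotient complex $F_{\ge j}$ is a shift of the minimal free resolution of a module $M$. So $\Ec(M)(-j)$ is a submodule of finite codimension in $\Ec(C)$.

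Now take elements $u_j\in E^{d_j}$ for $1\le j\le r$. They define a morphism $k\to\bigoplus_jk[d_j]$ in the derived category. In the graded case $E^{d_j}$ lies in a single internal degree, so this morphism is homogeneous after suitable shifts. Its cone $C$ gives an exact sequence
\[
\Ec(C)\longrightarrow\bigoplus_jE(-d_j)\longrightarrow E,
\]
where the last map sends $(v_j)$ to $\sum_jv_ju_j$. Since $\Ec(C)$ is finitely generated, the left ideal $\sum_jEu_j$ is finitely presented.

(iii) $\Leftrightarrow$ (iv). By Lemma \ref{lem_duality}, the Koszul rings $R$ and $\Rg$ have isomorphic Ext algebras. Apply the equivalence of (i) and (iii) to $\Rg$.
\end{proof}

\subsection{The second part of Theorem \ref{thm_main}}
We use the following facts on homotopy Lie algebras. They hold in every characteristic; see \cite[Sections 10.1 and 10.2]{Avr4} for (1)--(3), and \cite[Section 3]{Avr2} for (4). A positively graded Lie algebra $\mathfrak g$ is {\em free} if its enveloping algebra $U\mathfrak g$ is a tensor algebra, or equivalently, if $k$ has projective dimension at most $1$ over $U\mathfrak g$.
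\begin{enumerate}
\item The graded Lie algebra $\pi(R)$ is contravariant in $R$ and is unchanged by completion. We have $E=U\pi(R)$ and $\pi^1(R)=E^1$, and the bracket is the graded commutator of $E$.
\item The Poincar\'e--Birkhoff--Witt theorem holds. In particular, $U\mathfrak g$ is free over $U\mathfrak h$ for every graded Lie subalgebra $\mathfrak h\subseteq\mathfrak g$.
\item If $Q$ is a complete intersection, then $\pi^{\ge3}(Q)=0$.
\item If $Q\to R$ is Golod, then the kernel of $\pi(R)\to\pi(Q)$ is free.
\end{enumerate}

\begin{lem}
\label{lem_retract}
Let $R$ be an algebra retract of $R'$.
\begin{enumerate}[\quad\rm(i)]
\item If $\pi^{\ge n}(R')$ is free, then $\pi^{\ge d}(R)$ is free for all $d\ge n$.
\item If $R'$ has the Backelin--Roos property, then $\pi^{\ge d}(R)$ is free for all $d\ge 3$.
\end{enumerate}
\end{lem}
\begin{proof}
By (2), a graded subalgebra of a free Lie algebra is free. By (1), $\pi(R)$ embeds in $\pi(R')$, which gives (i). Under the hypothesis of (ii), facts (3) and (4) show that $\pi^{\ge3}(R')$ lies in a free Lie algebra. So (ii) follows from (i).
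\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm_main}]
Let $R$ and $G$ be as in Definition \ref{defn_rings}, with $d=2s+1\ge n$. Since $R$ is a retract of $G[t_1,\ldots,t_\delta]$, by Lemma \ref{lem_retract} it suffices to show that $\pi^{\ge d}(R)$ is not free.

By the first part, $R$ is Koszul, so $E=R^!$. Let $W,X,Y,A_i,B_i$ be the basis of $E^1$ dual to $w,x,y,a_i,b_i$, and put $B_0=B_d=0$. By \eqref{eq_dual}, the defining relations of $E$ are
\begin{equation}
\label{eq_relations}
\begin{aligned}
{}[W,X]&=[W,Y]=0,\\
[W,A_i]&=[X,A_{i-1}]&&(1\le i\le d-1),\\
[W,B_i]&=[X,B_{i-1}]+c_{i-1}[Y,A_{i-1}]&&(1\le i\le d).
\end{aligned}
\end{equation}
Write $\overline W,\overline X,\overline Y$ for the operators $\ad W,\ad X,\ad Y$ on $E$. By the first line, $\overline W$ anticommutes with $\overline X$ and $\overline Y$. Consider the elements
\[
u=\overline X^{\,2s}(Y),\qquad v=\overline W^{\,2s}(A_0)
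\]
of $\pi^d(R)$. The operator $\overline X^{\,2}$ is the ordinary commutator with $X^2$, and similarly for $W$. So the binomial formula gives $u=f(X,Y)$ and $v=f(W,A_0)$, with $f$ as in \eqref{eq_f}. Since $\ad$ preserves graded commutators, we also have $\ad u=f(\overline X,\overline Y)$.

Firstly, $u$ and $v$ are linearly independent. By \eqref{eq_relations}, sending all other generators to zero defines homomorphisms from $E$ onto the free algebras $k\langle X,Y\rangle$ and $k\langle W,A_0\rangle$. As $c_0=1$, the former kills $v$ but not $u$, and the latter kills $u$ but not $v$.

Secondly, $[u,v]=0$. Define operators by $f_0=0$ and
\[
f_i=\overline Xf_{i-1}+c_{i-1}\overline Y\,\overline X^{\,i-1}\qquad(1\le i\le d),
\]
so that $f_d=\ad u$. Put $\epsilon_i=(-1)^{i(i-1)/2}$. Apply $\overline W^{\,i-1}$ to the last two lines of \eqref{eq_relations}, and use $\epsilon_i=(-1)^{i-1}\epsilon_{i-1}$. By induction on $i$, we obtain
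\[
\overline W^{\,i}(A_i)=\epsilon_i\overline X^{\,i}(A_0)\quad(0\le i\le d-1),\qquad
\overline W^{\,i}(B_i)=\epsilon_if_i(A_0)\quad(0\le i\le d).
\]
Since $B_d=0$, this gives $f_d(A_0)=0$. The operator $\overline W^{\,2s}$ commutes with $f_d$, so
\[
[u,v]=f_d\overline W^{\,2s}(A_0)=\overline W^{\,2s}f_d(A_0)=0.
\]

Now assume that $T=U\pi^{\ge d}(R)\subseteq E$ is a tensor algebra. Then every homogeneous right ideal of $T$ is free, and any minimal homogeneous generating set is a basis. The elements $u,v$ are linearly independent and have the same degree, so they form a basis of $uT+vT$. This contradicts $uv+vu=[u,v]=0$, and the theorem is proved.
\end{proof}

\subsection{Final remarks}
The case $s=1$ of Definition \ref{defn_rings} is small enough to write out.

\begin{ex}
\label{ex_small}
Let $S=k[w,x,y,a_0,a_1,a_2,b_1,b_2]$. Let $I$ be generated by the five binomials
\[
wa_1+xa_0,\quad wa_2+xa_1,\quad wb_1+ya_0,\quad wb_2+xb_1,\quad xb_2+ya_2,
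\]
together with the $24$ quadratic monomials that differ from $wx$, from $wy$, and from the ten terms above. Then $R=S/I$ has Hilbert series $1+8t+7t^2$. It is absolutely Koszul over every field. It does not have the Backelin--Roos property, because the linearly independent elements
\[
X^2Y-YX^2,\qquad W^2A_0-A_0W^2
\]
of $\pi^3(R)$ have bracket zero. The equality $\mm^3=0$ cannot be improved, since rings with $\mm^2=0$ are Golod.
\end{ex}

In the Cohen--Macaulay case, the obstruction used above is the only one.

\begin{prop}
\label{prop_CM}
Let $R$ be a Cohen--Macaulay Koszul algebra over an infinite field. Then $R$ has the Backelin--Roos property if and only if $\pi^{\ge3}(R)$ is free.
\end{prop}
\begin{proof}
One direction is Lemma \ref{lem_retract}. Assume that $\pi^{\ge3}(R)$ is free. Write $R=S/I$, where $S$ is a polynomial ring and $I$ is an ideal of height $c$ minimally generated by $r$ quadrics. An artinian reduction of $R$ is a quotient of a complete intersection of $c$ quadrics in $c$ variables, so $\reg_SR\le c$.

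Put $T=U\pi^{\ge3}(R)$ and $N=k\otimes_TE=U(\pi(R)/\pi^{\ge3}(R))$. Then $N$ is a finite free module over the central polynomial ring $P=\Sym\pi^2(R)$. The complex $C=N\otimes_E\Kc_R(R)$ consists of finite free graded $P$-modules, and
\[
H_q(C)=\Tor^E_q(N,k)=\Tor^T_q(k,k)=0\quad\text{for $q\ge2$}.
\]

Recall that $\pi^2(R)\cong I_2^*$ naturally \cite[Section 10.2]{Avr4}. By successive general choices, we find linearly independent $\ell_1,\ldots,\ell_{r-c}\in\pi^2(R)$ with two properties:
\begin{enumerate}[\quad\rm(a)]
\item multiplication by $\ell_i$ on $H_1(C/(\ell_1,\ldots,\ell_{i-1})C)$ has a kernel of finite length;
\item the common kernel of the $\ell_i$ in $I_2$ is spanned by a regular sequence.
\end{enumerate}
Let $Q$ be the quotient of $S$ by that regular sequence. Then $Q^!=N/(\ell_1,\ldots,\ell_{r-c})$ and $S^!=N/(\pi^2(R))$. Hence $C'=C/(\ell_1,\ldots,\ell_{r-c})C$ equals $\Kc_Q(R)$. It is a complex of finite free modules over the polynomial ring $P'=P/(\ell_1,\ldots,\ell_{r-c})$ in $c$ variables, and $C'\otimes_{P'}k=\Kc_S(R)$.

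By \eqref{eq_strands}, $H_q(C'\otimes_{P'}k)=0$ for $q>c$. By Nakayama's lemma, also $H_q(C')=0$ for $q>c$. Property (a) and the long exact homology sequences show that $H_q(C')$ has finite length for $q\ge2$. Suppose that the largest $q$ with $H_q(C')\ne0$ is at least $2$. Then $H_{q+c}(C'\otimes_{P'}k)\cong\Tor^{P'}_c(H_q(C'),k)\ne0$, a contradiction.

So $\Tor^Q_i(k,R)$ lives in degree $i+1$ for every $i\ge1$. The Hilbert series therefore satisfy
\[
H_R(-t)=H_Q(-t)\left(1-t(P^Q_R(t)-1)\right).
\]
Since $Q$ and $R$ are Koszul, this is \eqref{eq_Golod}.
\end{proof}

Let $V_{n,c}$ be the $c$-th Veronese subring of a polynomial ring in $n$ variables, where $c\ge2$. It is proved in \cite{CINR} that, in characteristic zero, $V_{n,c}$ has the Backelin--Roos property if
\begin{equation}
\label{eq_list}
n\le3,\qquad\text{or}\quad n=4,\ c\le4,\qquad\text{or}\quad n\le6,\ c=2,
\end{equation}
and it is conjectured there that the list is complete. Some further cases are excluded in \cite{CINR} by the value of the $h$-polynomial at $-1$, and others in \cite{Ng} by machine computation. Lemma \ref{lem_retract} lets us apply the numerical test of \cite{CINR} to retracts, and this covers all cases.

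\begin{cor}
\label{cor_Veronese}
Over any field, if $c\ge2$ and $(n,c)$ is not listed in \eqref{eq_list}, then $V_{n,c}$ does not have the Backelin--Roos property.
\end{cor}
\begin{proof}
Let $R$ be a Koszul algebra of embedding dimension $e$, defined by $r\ge1$ independent quadrics, with $h$-polynomial $h(t)$. Suppose that $\pi^{\ge3}(R)$ is free, and let $g(t)$ be the Hilbert series of its space of generators. The Poincar\'e--Birkhoff--Witt theorem and the identity $P^R_k(t)H_R(-t)=1$ give
\[
1-g(t)=\frac{(1+t)^{e-\dim R}\,h(-t)}{(1-t^2)^r}.
\]
The series converges for $0<t<1$, where its value is at most $1$. Letting $t\to1$, we get $h(-1)\le0$.

If $(n,c)$ is not in the list, then $V_{n,c}$ retracts onto one of the Koszul algebras $V_{7,2}$, $V_{5,3}$, $V_{5,4}$, or $V_{4,c}$ with $c\ge5$. The first three have $h$-vectors
\[
(1,21,35,7),\qquad(1,30,45,5),\qquad(1,65,155,35),
\]
so $h(-1)$ equals $8$, $11$ and $56$, respectively. For $V_{4,c}$ we have $h(1)=c^3$, $h_1=\binom{c+3}3-4$ and $h_3=\binom{c-1}3$. Hence
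\[
h(-1)=h(1)-2(h_1+h_3)=\tfrac13(c-4)(c^2+4c-6)>0\quad\text{for $c\ge5$}.
\]
In each case $\pi^{\ge3}$ of the retract is not free, and Lemma \ref{lem_retract}(ii) applies.
\end{proof}

The algebras in Theorem \ref{thm_main} are not reduced, and we do not know whether an absolutely Koszul domain must have the Backelin--Roos property. In view of \cite{AS} and Example \ref{ex_small}, one may also ask whether there is a counterexample with $4\le\dim_kR_2\le6$.

\begin{thebibliography}{99}

\bibitem{AS}
R. Ahangari Maleki and L.M. \c{S}ega,
\emph{The absolutely Koszul and Backelin--Roos properties for spaces of quadrics of small codimension}.
J. Algebra {\bf 551} (2020), 232--284.

\bibitem{Avr1}
L.L. Avramov,
\emph{Small homomorphisms of local rings}.
J. Algebra {\bf 50} (1978), 400--453.

\bibitem{Avr2}
L.L. Avramov,
\emph{Golod homomorphisms}.
In: Algebra, algebraic topology and their interactions, Lecture Notes in Math. {\bf 1183}, Springer (1986), 59--78.

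\bibitem{Avr3}
L.L. Avramov,
\emph{Local rings over which all modules have rational Poincar\'e series}.
J. Pure Appl. Algebra {\bf 91} (1994), 29--48.

\bibitem{Avr4}
L.L. Avramov,
\emph{Infinite free resolutions}.
In: Six lectures on commutative algebra, Progr. Math. {\bf 166}, Birkh\"auser (1998), 1--118.

\bibitem{AIS}
L.L. Avramov, S.B. Iyengar and L.M. \c{S}ega,
\emph{Free resolutions over short local rings}.
J. London Math. Soc. {\bf 78} (2008), 459--476.

\bibitem{BR}
J. Backelin and J.-E. Roos,
\emph{When is the double Yoneda Ext-algebra of a local noetherian ring again noetherian?}
In: Lecture Notes in Math. {\bf 1183}, Springer (1986), 101--119.

\bibitem{Bou}
A.M. Bouhada,
\emph{Koszul duality for finite-dimensional Koszul algebras}.
Preprint (2026), arXiv:2609.06768.

\bibitem{CINR}
A. Conca, S.B. Iyengar, H.D. Nguyen and T. R\"omer,
\emph{Absolutely Koszul algebras and the Backelin--Roos property}.
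Acta Math. Vietnam. {\bf 40} (2015), 353--374.

\bibitem{Gel}
V. G\'elinas,
\emph{Contributions to the stable derived categories of Gorenstein rings}.
arXiv:2610.32074.

\bibitem{HeS}
I.B. Henriques and L.M. \c{S}ega,
\emph{Free resolutions over short Gorenstein local rings}.
Math. Z. {\bf 267} (2011), 645--663.

\bibitem{HIy}
J. Herzog and S.B. Iyengar,
\emph{Koszul modules}.
J. Pure Appl. Algebra {\bf 201} (2005), 154--188.

\bibitem{Hig}
G. Higman,
\emph{The units of group-rings}.
Proc. London Math. Soc. {\bf 46} (1940), 231--248.

\bibitem{IyR}
S.B. Iyengar and T. R\"omer,
\emph{Linearity defects of modules over commutative rings}.
J. Algebra {\bf 322} (2009), 3212--3237.

\bibitem{MZ}
R. Mart\'inez-Villa and D. Zacharia,
\emph{Approximations with modules having linear resolutions}.
J. Algebra {\bf 266} (2003), 671--697.

\bibitem{Ng}
H.D. Nguyen,
\emph{The absolutely Koszul property of Veronese subrings and Segre products}.
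Available on arXiv.

\bibitem{NV}
H.D. Nguyen and T. Vu,
\emph{On the asymptotic behavior of the linearity defect}.
arXiv:1504.04853.

\bibitem{Pi}
D. Piontkovski,
\emph{Coherent algebras and noncommutative projective lines}.
J. Algebra {\bf 319} (2008), 3280--3290.

\bibitem{PP}
A. Polishchuk and L. Positselski,
\emph{Quadratic algebras}.
University Lecture Series {\bf 37}, Amer. Math. Soc. (2005).

\bibitem{Po}
L. Positselski,
\emph{Koszul property and Bogomolov's conjecture}.
Int. Math. Res. Not. {\bf 2005}, no. 31, 1901--1936.

\bibitem{Ro}
J.-E. Roos,
\emph{Good and bad Koszul algebras and their Hochschild homology connection}.
J. Pure Appl. Algebra {\bf 201} (2005), 295--327.

\bibitem{Se}
L.M. \c{S}ega,
\emph{On the linearity defect of the residue field}.
J. Algebra {\bf 384} (2013), 276--290.

\bibitem{Y}
K. Yanagawa,
\emph{Linearity defect and regularity over a Koszul algebra}.
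Math. Scand. {\bf 104} (2009), 205--220.

\end{thebibliography}
\end{document}
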